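\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\R{\mathbb R}\def\P{\mathbb P}\def\N{\mathbb N}
\def\cO{\mathcal O}\def\cX{\mathcal X}\def\cY{\mathcal Y}\def\cP{\mathcal P}\def\cI{\mathcal I}
\def\re{\operatorname{Re}}\def\im{\operatorname{Im}}\def\Ht{\operatorname{Ht}}

\begin{document}

\title[Sidon sets of cubes and fourth powers]{New exponents for Sidon sets of cubes and fourth powers in short intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for almost all positive integers $N$ the equation
$$
x^3+y^3=z^3+t^3,\quad x,y,z,t\in\N,\quad \{x,y\}\ne\{z,t\},
$$
is insoluble in the range
$$
N\le x,y,z,t\le N+N^{0.5768}.
$$
Garaev, Garayev and Konyagin had the exponent $4/7-\varepsilon$, where $4/7=0.5714\ldots$, for infinitely many $N$.

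We also observe that, for every $N$, the equation $x^4+y^4=z^4+t^4$ has a non-trivial solution with
$$
N\le x,y,z,t\le N+cN^{10/11},
$$
where $c$ is an absolute constant. The previous exponent was $12/13$.
\end{abstract}

\maketitle

\section{\bf Introduction}

A set of integers is a Sidon set if each sum of two of its elements determines the summands up to order. The classical identities
$$
9^3+10^3=1^3+12^3,\qquad 133^4+134^4=59^4+158^4
$$
show that neither the cubes nor the fourth powers have this property. The property is restored if one takes only the powers of integers from a short enough interval, and the question is how long the interval may be.

For squares and for cubes this question arose in the work of Gabdullin~\cite{Gab} and of Gabdullin and Konyagin~\cite{GK} on $L^4$-norms of trigonometric polynomials. If the Sidon property is required for every left endpoint $N$, then in both cases the critical length has order $N^{1/2}$. Garaev, Garayev and Konyagin~\cite{GGK} found the exact form of these results. They also showed that cubes, unlike squares, allow much longer intervals for some $N$.

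\smallskip
{\bf Theorem} (Garaev, Garayev and Konyagin). {\it For each $\varepsilon>0$, the cubes of the integers in $[N,N+N^{4/7-\varepsilon}]$ form a Sidon set for infinitely many $N$. For a suitable absolute constant $c$, the cubes of the integers in $[N,N+cN^{2/3}]$ never do.}
\smallskip

For fourth powers they proved, with suitable constants $c_1,c_2>0$, that the length $c_1N^{3/5}$ always gives a Sidon set and that the length $c_2N^{12/13}$ never does.

Here we improve the exponents $4/7$ and $12/13$, which to our knowledge were the best available.

\section{\bf Our results}

We begin with cubes. Put
$$
\theta_0=\frac12+\frac{55}{405+8\sqrt{1505}}=0.57688\ldots
$$

\begin{theorem}\label{thm:sidon}
For every $\theta<\theta_0$ there is $\tau>0$ such that
$$
\{n^3:\ N\le n\le N+N^{\theta}\}
$$
is a Sidon set for all but $O_\theta(M^{1-\tau})$ positive integers $N\le M$.
\end{theorem}

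This follows from a bound for the number of solutions. Let $R(M,H)$ count the integer solutions of
\begin{equation}\label{eq:cubes}
x^3+y^3=z^3+t^3,\qquad \{x,y\}\ne\{z,t\},
\end{equation}
in which the four variables lie in $[M,3M]$ and differ from one another by at most $H$.

\begin{theorem}\label{thm:count}
Let $T=H^2/M\ge2$ and suppose that $M/H=T^q$ with $11/4\le q\le3$. Then for every $\varepsilon>0$
$$
R(M,H)\ll_\varepsilon T^{2+\mu_0+\varepsilon},\qquad \mu_0=\frac{(12q+13)^2}{1024q}.
$$
\end{theorem}

In this range $0.751<\mu_0<0.782$. The exponent $4/7$ corresponds to the bound $T^{3+\varepsilon}$, obtained in~\cite{GGK} by distributing the solutions among $O(T^3)$ generalized Pell equations. We have to show that most of these equations have no solution of the required size. A factorization in the Eisenstein integers, of the kind underlying Euler's solution of~\eqref{eq:cubes}, attaches to each equation a point of a quadric in $\P^4$. We cover these points by about $T^2$ lines, and apply the determinant method to the surface lying over each line.

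The determinant method is due to Bombieri and Pila~\cite{BP}. We use Heath-Brown's version for points near a curve~\cite{HB1,HB2}, which Reuss~\cite{Re} applied to small solutions of Pell equations; see also Diao~\cite{Di}. Our use of resultants and Thue equations follows~\cite{HB2,Re}, and our use of smooth parametrizations follows Pila and Wilkie~\cite{PW}. The idea of profiting from the large height of a variety appears in Ellenberg and Venkatesh~\cite{EV}.

We expect Theorem~\ref{thm:sidon} to hold for all $\theta<2/3$, which would be best possible. This would follow from the bound $R(M,M^{2/3})\ll M^{1/3+\varepsilon}$. We have not been able to prove it.

\smallskip
For fourth powers we have the following statement.

\begin{theorem}\label{thm:quartic}
For some absolute constant $c$ and every positive integer $N$, the set
$$
\{n^4:\ N\le n\le N+cN^{10/11}\}
$$
fails to be a Sidon set.
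\end{theorem}

The proof rests on a parametric solution of degree $11$ due to Zajta~\cite{Za}. Our only contribution here is to notice that its four polynomials can be taken monic.

\section{\bf Proof of Theorem~\ref{thm:sidon}}

We deduce the theorem from Theorem~\ref{thm:count}. The inequality $2+\mu_0<q$ is equivalent to $880q^2-2360q-169>0$, that is, to
$$
q>q_0=\frac{295+8\sqrt{1505}}{220}=2.7516\ldots
$$
We have $\theta_0=(q_0+1)/(2q_0+1)$. Choose $q\in(q_0,3]$ with $(q+1)/(2q+1)>\theta$, and let $H=M^{(q+1)/(2q+1)}$ with $M$ large. If the Sidon property fails for some $N\in[M,2M]$, then $[N,N+H]$ contains a solution counted by $R(M,H)$. One solution serves at most $H+1$ values of $N$. So the number of such $N$ is
$$
\ll HT^{2+\mu_0+\varepsilon}=MT^{2+\mu_0-q+\varepsilon},\qquad T=M^{1/(2q+1)}.
$$
It remains to take $\varepsilon$ small and to sum over dyadic ranges.

\section{\bf Proof of Theorem~\ref{thm:count}}

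Fix a small $\varepsilon>0$ and let $M$ be large. Put $Q=M/H=T^q$, so that $M=Q^2T\le T^7$. Implied constants, and quantities called bounded, depend only on $\varepsilon$. We write $M^{o(1)}$ for a quantity that is $O_{\varepsilon,\varepsilon'}(M^{\varepsilon'})$ for every $\varepsilon'>0$.

\subsection{Two standard lemmas}

\begin{lemma}\label{lem:thue}
Let $F\in\Z[X,Y]$ be a form of bounded degree, with coefficients of size $M^{O(1)}$, having two non-proportional linear factors over $\mathbb C$. If $h\ne0$, then $F(X,Y)=h$ has $M^{o(1)}$ integer solutions of size $M^{O(1)}$.
\end{lemma}

\begin{proof}
Let $j=\deg F$. After a bounded unimodular substitution, the coefficient $f$ of $X^j$ is non-zero. Then $f^{j-1}h=\prod_i(fX-\vartheta_iY)$ with algebraic integers $\vartheta_i$. By the divisor bound, there are $M^{o(1)}$ possibilities for the ideal generated by each factor in the splitting field. All conjugates of a factor have modulus between $M^{-O(1)}$ and $M^{O(1)}$. So the ideal determines the factor up to a unit whose logarithmic embedding has length $O(\log M)$. There are $(\log M)^{O(1)}$ such units, since only $O(1)$ algebraic integers of bounded degree have all conjugates of modulus at most $2$. Two non-proportional factors determine $X$ and $Y$.
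\end{proof}

Let $n$ be a bounded integer, $s\le3$ and $0<\rho\le1$. By a {\it $\rho$-arc} we mean the image of an interval of length at most $\rho$ under a $C^n$ map $(0,1)\to[-1,1]^s$ whose derivatives up to order $n$ are bounded.

\begin{lemma}\label{lem:arcs}
A semialgebraic subset of $[-1,1]^s$ of dimension at most one and of bounded complexity is covered by $O(1/\rho)$ $\rho$-arcs. If $P_1,\dots,P_n$ are divided into groups of sizes $n_1,n_2,\dots$, each lying on a $\rho$-arc, and $f_1,\dots,f_n$ are monomials of bounded degree, then
$$
\det(f_i(P_j))\ll\rho^{\sum_l n_l(n_l-1)/2}.
$$
\end{lemma}

\begin{proof}
The Yomdin--Gromov lemma~\cite[Theorem 1]{BN} says that such a set is covered by $O(1)$ $1$-arcs, and we subdivide these. For the second claim, replace the values within each group by their successive divided differences with respect to the parameter of the arc. These are bounded, and the operation extracts the product of the differences of the parameters within each group.
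\end{proof}

\subsection{Factorization}

In a solution of~\eqref{eq:cubes} we have $x+y\ne z+t$. By symmetry we may count only the solutions with $x+y>z+t$, $x\ge y$, $z\ge t$. Write
$$
(x+y,\,x-y,\,z+t,\,z-t)=r(A,B,C,D),\qquad \gcd(A,B,C,D)=1.
$$
Then $A(A^2+3B^2)=C(C^2+3D^2)$. Put
$$
g=\gcd(A,C),\quad A=ga,\quad C=gc,\quad \kappa=a-c,\quad K=A-C=\kappa g.
$$
Since $\gcd(a,c)=1$, the number $(A^2+3B^2)/c=(C^2+3D^2)/a$ is an integer. Hence
$$
b=\frac{K^2+3B^2}{c},\qquad d=\frac{K^2+3D^2}{a}
$$
are positive integers, and $b+g(A+K)=d+g(C-K)$. Thus $d-b=3\kappa g^2$, and the relation $a-c=\kappa$ becomes
\begin{equation}\label{eq:pell}
3(bD^2-dB^2)=\kappa(bd+3\kappa^2g^4).
\end{equation}
This is essentially the Pell equation of~\cite{GGK}. From $3KC^2\le A^3-C^3\le3CD^2$, $D\le H/r$ and $2M/r\le C\le6M/r$ we get
\begin{equation}\label{eq:sizes}
\kappa g\le\frac{T}{2r},\qquad d\le\frac{2Tg}{r}\le T^2,\qquad \frac{\kappa}{c}\le Q^{-2},\qquad cd^3\ll Q^2T^6.
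\end{equation}

By Lemma~\ref{lem:thue}, given $r,\kappa,g,b$ there are $M^{o(1)}$ solutions. There are $TM^{o(1)}$ triples $(r,\kappa,g)$, and at most $T$ values $b\le T^2$ for which $\kappa b$ is a square. These contribute $T^2M^{o(1)}$ solutions. {\it From now on $\kappa b$ is not a square.}

Let $\omega=(-1+\sqrt{-3})/2$. A positive integer is a norm from $\Z[\omega]$ exactly when every prime $p\equiv2\pmod3$ divides it to an even power. The coprime numbers $a$ and $c$ are norms, since $a/c$ is a quotient of norms. By unique factorization we can choose $\alpha,\beta,\gamma,\delta\in\Z[\omega]$ of norms $a,b,c,d$ with
$$
\gamma\beta=K+B\sqrt{-3},\qquad \alpha\delta=K+D\sqrt{-3}.
$$
Setting $e=\sqrt\kappa$ and $k=g\sqrt\kappa$, we obtain
\begin{gather}
|\alpha|^2-|\gamma|^2=e^2,\qquad |\delta|^2-|\beta|^2=3k^2,\label{eq:quadrics}\\
\re(\alpha\delta)=\re(\gamma\beta)=ek.\label{eq:bilinear}
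\end{gather}
A rational integer dividing $\beta,\delta,g$ divides $A,C,2B,2D$, and so divides $2$.

\subsection{Division into classes}

The map $w\mapsto\delta w+\beta\bar w$ of the lattice $\Z[\omega]$ has determinant $3\kappa g^2$, so $g$ divides its larger invariant factor. The preimage of $g\Z[\omega]$ therefore has index at most $g$. By Hermite's bound for plane lattices, it contains some $\xi\ne0$ with $|\xi|^2\le g$. Write
\begin{equation}\label{eq:zeta}
\delta\xi+\beta\bar\xi=g\zeta,\qquad m_\pm=|\zeta|^2\pm3\kappa|\xi|^2.
\end{equation}
Then $0<|\zeta|^2\le8T/r$ and $m_+\le10T$ by~\eqref{eq:sizes}. The numbers $2\delta\xi\bar\zeta$ and $2\beta\bar\xi\bar\zeta$ have sum $g(m_++m_-)$, and the difference of their norms is $g^2(m_+^2-m_-^2)$. Hence, for some real $h$,
\begin{equation}\label{eq:plane}
2\delta\xi\bar\zeta=m_+g+ih,\qquad 2\beta\bar\xi\bar\zeta=m_-g-ih.
\end{equation}
Here $h\in\sqrt3\,\Q$. If $m_-=0$, then taking norms in the second equation shows that $\kappa b$ is a square. So $m_-\ne0$. Let $\Lambda$ be the power of $2$ with $\Lambda\le|\delta|/|\beta|<2\Lambda$. Then~\eqref{eq:sizes} and~\eqref{eq:plane} give
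\begin{equation}\label{eq:mminus}
1\le\Lambda\le T,\qquad 0<|m_-|\le\frac{8T}{r\Lambda}.
\end{equation}

Fix one choice of $\alpha,\beta,\gamma,\delta,\xi$ for each solution. A {\it class} consists of the solutions with the same $r,\kappa,\xi,\zeta,\Lambda$. For a class define $\Delta$ and $\chi,\lambda\in[0,1]$ by
$$
\Delta=\frac{m_+}{\gcd(m_+,m_-)},\qquad T^{1-\chi}=\min(\Delta,T),\qquad T^\lambda=\Lambda.
$$
Given $r,\Lambda,\Delta$ and $j=\gcd(m_+,m_-)$, there are $O(T/(r\Lambda j))$ pairs $(m_+,m_-)$ by~\eqref{eq:mminus}. Each pair comes from $M^{o(1)}$ triples $(\kappa,\xi,\zeta)$. Also $T^{\chi+\lambda}\le10T\Lambda/\Delta$. Summing over $r,j,\Delta\le10T$ and the $O(\log T)$ values of $\Lambda$, we get
\begin{equation}\label{eq:classes}
\sum_{\text{classes}}T^{\chi+\lambda}\le T^2M^{o(1)}.
\end{equation}

Now fix a class. As $g$ and $h$ run over $\R$, the vectors $(\beta,\delta,g)$ defined by~\eqref{eq:plane} fill a rational plane $\Pi$. On $\Pi$ we have~\eqref{eq:zeta} and $|\delta|^2-|\beta|^2=3\kappa g^2$. Let $\Gamma=\Pi\cap(\Z[\omega]^2\times\Z)$. The projections of $\Gamma$ to the coordinates $\delta$ and $\beta$ are given by integer $2\times2$ matrices. By~\eqref{eq:plane} both are non-singular, and
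\begin{equation}\label{eq:ratio}
\text{their determinants are in the ratio } m_+:(-m_-).
\end{equation}
In particular, $\Delta$ divides the first determinant. Give $\Gamma$ the Euclidean norm $|\delta|$, and take a reduced basis $\mathbf v_1,\mathbf v_2$ with $\mathbf v_1$ shortest. For a solution of the class, $(\beta,\delta,g)=l_1\mathbf v_1+l_2\mathbf v_2$, where
\begin{equation}\label{eq:box}
\gcd(l_1,l_2)\le2,\qquad |l_i|\le L_i:=2T/|\mathbf v_i|,\qquad L_1L_2\ll T^{1+\chi}.
\end{equation}

\subsection{The surface of a class}

Let each of $\alpha,\beta,\gamma,\delta$ stand for its two coordinates in the basis $1,\omega$. Then~\eqref{eq:quadrics} and~\eqref{eq:bilinear} are fixed equations over $\Q$ in
$$
(\alpha,\gamma,e)\in\P^4,\qquad(\beta,\delta,k)\in\P^4.
$$
Let $\cX$ and $\cY$ be the two smooth quadrics~\eqref{eq:quadrics}. For any line $\ell\subset\cY$, let $S_\ell\subset\cX\times\ell$ be the subscheme defined by~\eqref{eq:bilinear}.

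The two linear conditions on $(\alpha,\gamma,e)$ are independent except at the four points of $\cY$ where $\delta=k=0$ or $\beta=k=0$. At those points they have rank one. As $\cX$ contains no plane, $S_\ell$ is a complete intersection of dimension two for {\it every} $\ell$.

Let $E$ be a large integer depending only on $\varepsilon$, and put
$$
V_\ell=H^0(S_\ell,\cO(E,3E)),\qquad R_j=H^0(\cX,\cO(j)),\qquad U_j=H^0(\ell,\cO(j)).
$$
The sheaves $\cO(i,j)$ with $i,j\ge0$ have no higher cohomology on $\cX\times\ell$. So the Koszul complex gives an exact sequence
\begin{equation}\label{eq:koszul}
0\to R_{E-2}\otimes U_{3E-2}\to(R_{E-1}\otimes U_{3E-1})^{\oplus2}\to R_E\otimes U_{3E}\to V_\ell\to0.
\end{equation}
Thus $V_\ell$ is spanned by the monomials of bidegree $(E,3E)$. With $r_j=\dim R_j=(j+1)(j+2)(2j+3)/6$, its dimension is
$$
n=(3E+1)r_E-6Er_{E-1}+(3E-1)r_{E-2}=8E^2+5E+1.
$$
As $\ell$ varies, \eqref{eq:koszul} is an exact sequence of vector bundles on the smooth projective variety of lines on $\cY$. The determinant of $U_j$ is the $\binom{j+1}2$-th power of the Pl\"ucker line bundle. Hence the determinant of the bundle $(V_\ell)$ is its $W$-th power, where
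\begin{align*}
W&=\binom{3E+1}2r_E-2\binom{3E}2r_{E-1}+\binom{3E-1}2r_{E-2}\\
&=\frac{46}3E^3+O(E^2)=n\Bigl(\frac{23}{12}E+O(1)\Bigr),
\end{align*}
with absolute implied constants.

View $V_\ell^*$ as a subspace of the dual of the space of all forms of bidegree $(E,3E)$. Let $\Ht$ denote the absolute multiplicative Weil height of the Pl\"ucker coordinates of a subspace. Logarithmic heights on a projective variety are additive and functorial in the line bundle, up to bounded functions on the $\overline\Q$-points~\cite[Theorem B.3.2]{HS}. Therefore
\begin{equation}\label{eq:height}
\Ht(V_\ell^*)\gg\Ht(\ell)^W
\end{equation}
uniformly for all lines $\ell\subset\cY$ defined over $\overline\Q$.

From now on $\ell$ is the line $\{(\beta,\delta,g\sqrt\kappa):(\beta,\delta,g)\in\Pi\}$, and $S=S_\ell$, $V=V_\ell$. Each solution of the class gives a point of $S$. These points are distinct, because a point determines the ratios $A:B:C:D$.

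\begin{lemma}\label{lem:lower}
Take $n$ solutions of the class, and form the matrix of the values at these solutions of all monomials of bidegree $(E,3E)$. If its rank is $n$, then some $n\times n$ minor has absolute value $\gg\Delta^W$.
\end{lemma}

\begin{proof}
The rows form a basis of $V^*$, so the minors are its Pl\"ucker coordinates. Each minor is a rational integer times a power of $\sqrt\kappa$, hence an algebraic integer whose conjugates all have the same modulus. So the largest modulus is at least $\Ht(V^*)$. By~\eqref{eq:ratio}, two Pl\"ucker coordinates of $\ell$ have ratio $-m_-/m_+$, whence $\Ht(\ell)\ge\Delta$. Now apply~\eqref{eq:height}.
\end{proof}

Since both projections of $\Pi$ are non-singular, $\ell$ avoids the four special points. So every fibre of $S\to\ell$ is a conic. Regard
$$
b=|\beta|^2,\quad d=|\delta|^2,\quad B=\im(\gamma\beta)/\sqrt3,\quad D=\im(\alpha\delta)/\sqrt3
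$$
as forms in the coordinates. Where $bd\ne0$, the fibre has coordinates $B,D,e$ and equation
\begin{equation}\label{eq:conic}
3(bD^2-dB^2)=(bd+3k^4)e^2.
\end{equation}
Thus the general fibre is smooth, and the complete intersection $S$ is reduced and irreducible.

By a {\it curve} we shall mean an irreducible complex component, not contained in $e=0$, of the zero set on $S$ of a non-zero element of $V$. Curves have bounded degree. A curve is a {\it fibre}, a {\it section} or a {\it multisection} according as its degree over $\ell$ is $0$, $1$ or at least $2$. A section is {\it exceptional} if it meets $e=0$ in at most one point.

\subsection{Solutions on one curve}

\begin{lemma}\label{lem:curves}
{\rm(i)} A fibre or a non-exceptional section contains $M^{o(1)}$ solutions of the class.

{\rm(ii)} The exceptional sections together contain at most $M^{o(1)}T/|\mathbf v_1|$ solutions.

{\rm(iii)} A multisection contains fewer than $T^{0.55+\chi/2}$ solutions.
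\end{lemma}

\begin{proof}
Normalize $e=\sqrt\kappa$. The four coordinates of $(\alpha,\gamma)$ become rational functions on each curve. At the solutions they take integer values of modulus at most $M$.

(i) On a fibre there are at most two possible vectors $(\beta,\delta,g)$, and Lemma~\ref{lem:thue} applies to~\eqref{eq:pell}.

On a section, let $f$ be a coordinate or a sum of two coordinates, and suppose that it is not constant. Write $f=F_1(l_1,l_2)/F_2(l_1,l_2)$ with coprime forms of the same bounded degree $j$. We may assume that the section contains more than $2j$ solutions. The linear equations $F_1=fF_2$ at these solutions determine $(F_1,F_2)$ up to a scalar. So the coefficients can be taken to be integers of size $M^{O(1)}$. At a solution $F_2$ divides $F_1$, and hence divides $2^j\operatorname{Res}(F_1,F_2)$. Thus
\begin{equation}\label{eq:few}
F_2(l_1,l_2)\text{ takes } M^{o(1)}\text{ values, all non-zero.}
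\end{equation}
If the section is not exceptional, we can choose $f$ with two distinct poles. Lemma~\ref{lem:thue} then proves (i).

(ii) On a section containing a solution, $\alpha$ is not constant. Otherwise $\re(\alpha\delta)=\kappa g$ throughout $\Pi$, and~\eqref{eq:plane} gives $\alpha=2\kappa\xi\bar\zeta/m_+$. Then $|\alpha|^2\le\kappa/3$, contrary to~\eqref{eq:quadrics}. So on an exceptional section we can use~\eqref{eq:few}, with $F_2$ a multiple of a power of a linear form. The vectors $(\beta,\delta,g)$ then lie on $M^{o(1)}$ affine lines in $\Pi$, each of which contains $O(T/|\mathbf v_1|)$ of them.

It remains to show that there are $O(1)$ exceptional sections. Put $e=k=1$ in~\eqref{eq:conic} and use the parameter $s=h/g$ on $\ell$. Then $b$ and $d$ are constant multiples of $s^2+m_-^2$ and $s^2+m_+^2$. Since $0<|m_-|<m_+$, the smooth projective model of $Y^2=b(s)d(s)$ has genus one. Let $\Sigma$ be the set of its points above $s=\infty$ and above the zeros of $bd(bd+3)$.

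A section gives $B,D\in\mathbb C(s)$ and a function of bounded degree
$$
\Phi=\frac{bD+YB}{bD-YB}.
$$
The involution $Y\mapsto-Y$ takes $\Phi$ to $1/\Phi$. By~\eqref{eq:conic}, the product of the numerator and the denominator has no zero or pole outside $\Sigma$. For an exceptional section we therefore have
$$
\operatorname{div}\Phi=\mathfrak d+j(P-P'),
$$
where $\mathfrak d$ is supported on $\Sigma$, and $P,P'$ lie above one point of $\ell$. There are $O(1)$ choices of $\mathfrak d$ and $j$. The divisor class of $P+P'$ is fixed, so these choices determine the class of $2jP$. If $j\ne0$, this leaves at most $4j^2$ points $P$. Hence there are $O(1)$ possible divisors. The divisor determines $\Phi$ up to sign. In turn $\Phi$ determines $B:D$, and then~\eqref{eq:conic} determines $(B,D)$ up to sign. This proves (ii).

(iii) On a multisection some coordinate $f$ is not a rational function of $l_1/l_2$. To a solution attach the point
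$$
\Bigl(\frac{l_1}{vL_1},\frac{l_2}{vL_2},\frac fM\Bigr),\qquad v=\max_i\frac{|l_i|}{L_i}\le1.
$$
These points lie in a semialgebraic set as in Lemma~\ref{lem:arcs}. Cover it by $O(1/\rho)$ $\rho$-arcs. Consider the $202$ monomials $l_1^il_2^{100-i}f^j$ with $0\le i\le100$ and $j=0,1$. Their determinant at any $202$ solutions belonging to one arc is an integer of size
$$
\ll\bigl((L_1L_2)^{100}M\rho^{201}\bigr)^{101}.
$$
For $\rho=T^{-0.54-\chi/2}$ it vanishes, by~\eqref{eq:box} and $M\le T^7$. So the solutions belonging to one arc satisfy a non-trivial relation $G_0(l_1,l_2)+G_1(l_1,l_2)f=0$, with forms $G_0,G_1$ of degree $100$. By the choice of $f$, this does not hold identically on the curve. B\'ezout's theorem gives $O(1)$ solutions for each arc, and (iii) follows.
\end{proof}

\subsection{The main determinant}

For a solution of the class write $h=gm_+\tan\varphi$ with $|\varphi|<\pi/2$, and let $\sigma=m_-/m_+$. Put
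$$
(\hat\beta,\hat\delta,\hat k)=(\beta,\delta,k)/|\delta|,\qquad(\hat\alpha,\hat\gamma,\eta)=(\alpha,\gamma,e)/|\gamma|.
$$
By~\eqref{eq:plane}, there are numbers $w_1,w_2$ of modulus one, depending only on the class, such that
$$
\hat\delta=w_1(\cos\varphi+i\sin\varphi),\quad \hat\beta=w_2(\sigma\cos\varphi-i\sin\varphi),\quad \hat k=\sqrt{\tfrac{1-\sigma^2}3}\,\cos\varphi.
$$
Since $B,D\ge0$, equations~\eqref{eq:quadrics} and~\eqref{eq:bilinear} give
$$
\hat\gamma=\frac{\eta\hat k+i\sqrt{\sigma^2\cos^2\varphi+\sin^2\varphi-\eta^2\hat k^2}}{\hat\beta},\qquad
\hat\alpha=\frac{\eta\hat k+i\sqrt{1+\eta^2-\eta^2\hat k^2}}{\hat\delta}.
$$
Let $u=\Lambda\tan(\varphi/2)$. We have $|u|\le1$, because $|\sin\varphi|\le|\hat\beta|\le1/\Lambda$. Also $0<\eta\le1/Q$ by~\eqref{eq:sizes}.

Let $u_0$ be the value of $u$ at some solution. The two functions $\sigma\cos\varphi\pm i\sin\varphi$ have modulus at least $1/(2\Lambda)$ at $u_0$. Their derivatives with respect to $u$ are $O(1/\Lambda)$ in the complex disc $|u-u_0|\le1/2$. The formulas above and their conjugates therefore show the following.
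\begin{itemize}
\item[$(*)$] All ten normalized coordinates are bounded holomorphic functions of $(u-u_0,\Lambda\eta)$ in a polydisc about the origin whose radius is an absolute constant.
\end{itemize}

Set
$$
\mu=\mu_0+\chi+\lambda+\varepsilon.
$$

\begin{lemma}\label{lem:det}
Let $0\le\nu\le0.55+\chi/2$. Let $\cP$ be a set of solutions of the class with $|u-u_0|\le T^{\nu-\mu}$. If $\nu>0$, assume also that the points
\begin{equation}\label{eq:scaled}
\bigl(T^{\mu-\nu}(u-u_0),\,Q\eta\bigr)\in[-1,1]^2
\end{equation}
attached to $\cP$ lie on $E+1$ $\rho$-arcs, where $\rho\ll T^{-\nu}$. Then some non-zero element of $V$ vanishes on $\cP$.
\end{lemma}

\begin{proof}
Otherwise $n$ members of $\cP$ give a matrix of rank $n$ in Lemma~\ref{lem:lower}. We bound its minors from above. Put $\mu'=\mu-\nu$ and $q'=q-\lambda$, so that
$$
1/5\le\mu'\le3,\qquad 7/4\le q'\le3,\qquad |u-u_0|\le T^{-\mu'},\qquad \Lambda\eta\le T^{-q'}.
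$$

Divide each row by $|\gamma|^E|\delta|^{3E}$, which is $O(T^{(q+3)E})$ by~\eqref{eq:sizes}. Using $(*)$, replace the entries by their Taylor polynomials of degree $100nE$. These have bounded coefficients, and the error $O(T^{-20nE})$ will be negligible. Expanding by columns, we write a minor as a bounded linear combination of determinants, each formed from $n$ distinct monomials $(u-u_0)^i(\Lambda\eta)^j$.

Passing to the variables~\eqref{eq:scaled} extracts from such a determinant the factor $T^{-\sum(i\mu'+jq')}$. Among regions of area $n$ in the positive quadrant, the integral of $\mu'X+q'Y$ is least over a triangle $\mu'X+q'Y\le{\rm const}$. Applying this to the union of the unit squares with lower left corners $(i,j)$, we find
$$
\sum(i\mu'+jq')\ge\frac23\sqrt{2\mu'q'}\,n^{3/2}-3n\ge n\Bigl(\frac83E\sqrt{\mu'q'}-3\Bigr).
$$
The remaining determinant is $O(T^{-\nu n(4E-2)})$. For $\nu=0$ this is trivial. For $\nu>0$ it follows from Lemma~\ref{lem:arcs}, since for $E+1$ groups
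$$
\sum_l\frac{n_l(n_l-1)}2\ge\frac n2\Bigl(\frac n{E+1}-1\Bigr)\ge n(4E-2).
$$
Compare these bounds with Lemma~\ref{lem:lower}, using $\Delta\ge T^{1-\chi}$. For $M$ large we obtain
$$
\frac{23}{12}(1-\chi)\le q+3-\frac83\sqrt{\mu'q'}-4\nu+O(1/E),
$$
with an absolute implied constant. Equivalently,
\begin{equation}\label{eq:contra}
32\sqrt{\mu'q'}+48\nu\le12q+13+23\chi+O(1/E).
\end{equation}

On the other hand, we claim that
\begin{equation}\label{eq:concave}
32\sqrt{(\mu_0+\chi+\lambda-\nu)(q-\lambda)}+48\nu\ge12q+13+23\chi.
\end{equation}
The left side is concave in $(\nu,\chi,\lambda)$, so it suffices to check the two extreme values of $\nu$. For $\nu=0.55+\chi/2$ the product under the root is at least $(0.2+\lambda)(q-\lambda)\ge0.55$. The left side then exceeds $50+24\chi$, which is enough. For $\nu=0$ it suffices to check the four corners $(\chi,\lambda)$. At $(0,0)$ there is equality, by the definition of $\mu_0$. At $(1,0)$, $(0,1)$ and $(1,1)$ the claim follows, respectively, from
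$$
1024q\ge23(24q+49),\qquad 32\cdot\tfrac74\ge12q+13,\qquad 2816(q-1)\ge(12q+36)^2.
$$
All three hold for $11/4\le q\le3$. This proves~\eqref{eq:concave}.

The term $\varepsilon$ in $\mu$ makes the left side of~\eqref{eq:contra} exceed that of~\eqref{eq:concave} by at least $\varepsilon$. This is a contradiction once $E$ is large in terms of $\varepsilon$.
\end{proof}

The case $\nu=0$ puts the solutions from a short interval on $O(1)$ curves. The case $\nu>0$ shows that multisections with many solutions are rare.

\begin{lemma}\label{lem:rich}
Let $\nu\ge\varepsilon$, and let $I$ be an interval of length at most $T^{\nu-\mu}$. At most $E$ multisections contain $T^\nu$ or more solutions of the class with $u\in I$.
\end{lemma}

\begin{proof}
Suppose that there are $E+1$ of them. Then $\nu\le0.55+\chi/2$ by Lemma~\ref{lem:curves}(iii). Take $u_0\in I$ from one of the solutions. The functions $u$ and $\eta$ are semialgebraic functions of bounded complexity of a real point of $S$. So, for each of our curves, the points~\eqref{eq:scaled} lie in a set as in Lemma~\ref{lem:arcs}. Taking $\rho=C_0T^{-\nu}$, we find on each curve $\gg C_0$ solutions belonging to a single $\rho$-arc.

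By Lemma~\ref{lem:det}, a non-zero element of $V$ vanishes at all these solutions. If the constant $C_0$ is large enough, it vanishes on all $E+1$ curves by B\'ezout's theorem. It then has at least $2E+2$ zeros on a general fibre, which is a smooth conic on which it has degree $2E$. So it vanishes on $S$, a contradiction.
\end{proof}

\subsection{Completion of the proof}

For $i\ge0$ let $\cI_i$ be the partition of $\R$ into half-open dyadic intervals whose common length lies in $(T^{i\varepsilon-\mu}/2,\,T^{i\varepsilon-\mu}]$. Each $\cI_i$ refines $\cI_{i+1}$. For a solution $P$ of the class, let $I_i(P)\in\cI_i$ be the interval containing its value of $u$. Define the {\it level} of $P$ as the largest $i\ge1$ for which some multisection through $P$ contains at least $T^{i\varepsilon}$ solutions with $u\in I_i(P)$. If there is no such $i$, the level is $0$. By Lemma~\ref{lem:curves}(iii), every level satisfies $i\varepsilon\le0.55+\chi/2<\mu$.

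Fix $i$ and $I\in\cI_i$, and consider the solutions of level $i$ with $u\in I$. They lie on $O(1)$ curves. For $i=0$ this is Lemma~\ref{lem:det}, and for $i\ge1$ it is Lemma~\ref{lem:rich}. By the maximality of $i$, a multisection through one of them contains fewer than $T^{(i+1)\varepsilon}$ solutions with $u\in I$. Fibres and non-exceptional sections contain $M^{o(1)}$ solutions each.

There are $O(T^{\mu-i\varepsilon})$ relevant intervals $I$, and $O(1)$ levels. So the number of solutions of the class lying on no exceptional section is
$$
\ll T^{\mu+\varepsilon}=T^{\mu_0+2\varepsilon}\,T^{\chi+\lambda}.
$$
By~\eqref{eq:classes}, the sum over all classes is at most $T^{2+\mu_0+2\varepsilon}M^{o(1)}$.

It remains to count the solutions on exceptional sections. By Lemma~\ref{lem:curves}(ii) and~\eqref{eq:classes}, the classes with $|\mathbf v_1|>T^{1/4}$ contribute at most $T^{11/4}M^{o(1)}$.

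Now consider the classes in which $\mathbf v_1=(\beta_1,\delta_1,g_1)$ has $|\delta_1|\le T^{1/4}$. Since $r\kappa|\xi|^2\le T$, there are $TM^{o(1)}$ choices of $(r,\kappa,\xi,\Lambda)$. For each of them we show that there are at most $T^{3/4}M^{o(1)}$ choices of $\zeta$.

{\bf Case 1.} Let $g_1\ne0$. There are $O(T^{3/4})$ pairs $(\delta_1,g_1)$. The equation $|\beta_1|^2=|\delta_1|^2-3\kappa g_1^2$ leaves $M^{o(1)}$ values of $\beta_1$, and~\eqref{eq:zeta} then determines $\zeta$.

{\bf Case 2.} Let $g_1=0$. By~\eqref{eq:plane}, for some real $h\ne0$ and all complex $w$,
$$
\delta_1w+\beta_1\bar w=-h\,\im(w/\xi)/\bar\zeta.
$$
This is a real multiple of $\zeta$, and it is non-zero for $w=1$ or for $w=\omega$. So $\zeta$ is an integer multiple of a primitive vector $\zeta_0\in\Z[\omega]$ with $|\zeta_0|\le2T^{1/4}$. The number of such $\zeta$ is $\ll\sum_{\zeta_0}T^{1/2}/|\zeta_0|\ll T^{3/4}$.

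Thus there are at most $T^{7/4}M^{o(1)}$ such classes. By Lemma~\ref{lem:curves}(ii), they too contribute at most $T^{11/4}M^{o(1)}$. Since $\mu_0>3/4$ and $\varepsilon$ is arbitrary, Theorem~\ref{thm:count} follows.

\section{\bf Proof of Theorem~\ref{thm:quartic}}

With a suitable choice of signs, the solution of degree $11$ from~\cite{Za} reads
{\small
\begin{align*}
x&=n^{11}+n^{10}-4n^9-17n^8-33n^7-49n^6-58n^5-52n^4-32n^3-12n^2-2n,\\
y&=n^{11}+4n^{10}+8n^9+7n^8+5n^7+17n^6+44n^5+64n^4+58n^3+34n^2+12n+2,\\
z&=n^{11}+3n^{10}+8n^9+13n^8+9n^7-13n^6-44n^5-64n^4-58n^3-34n^2-12n-2,\\
t&=n^{11}+2n^{10}+2n^9+7n^8+27n^7+59n^6+78n^5+66n^4+36n^3+12n^2+2n.
\end{align*}}
To verify it, put
\begin{gather*}
f_1=2n^2+3n+2,\qquad f_2=n^3+2n^2+4n+2,\\
f_3=n^6-2n^4-2n^3+2n^2+4n+2,\\
f_4=n^6+4n^5+12n^4+18n^3+16n^2+8n+2,\\
f_5=2n^{10}+6n^9+13n^8+24n^7+44n^6+66n^5+74n^4+60n^3+34n^2+12n+2.
\end{gather*}
Multiplying out, one finds
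\begin{gather*}
t+x=n^3f_1f_3,\qquad t-x=nf_2f_4,\qquad t^2+x^2=n^2(y-z)f_5,\\
y+z=n^6f_1f_2,\qquad y^2+z^2=f_3f_4f_5.
\end{gather*}
Hence $t^4-x^4=y^4-z^4$. There is an absolute positive integer $n_0$ such that for $n\ge n_0$
$$
n^{11}<x<t<z<y<n^{11}+5n^{10}.
$$
In particular, the solution is non-trivial. The choice $n=\lceil N^{1/11}\rceil+n_0$ proves the theorem.

\end{document}
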